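\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\Conf}{\mathcal{F}}
\newcommand{\Uconf}{\mathcal{C}}
\newcommand{\tZ}{\widetilde{Z}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Exact forms and configuration spaces of surfaces]{Exact forms and the cohomology of configuration spaces of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pagaria decomposed the weight-graded cohomology of the unordered configuration spaces of a compact Riemann surface into irreducible representations of the symplectic group.
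We give a short proof of his formula, for every positive genus and every number of points.
A long exact sequence reduces the problem to one operator, the multiplication by the symplectic form on exact polynomial differential forms.
This operator has maximal rank, and the characters of its kernel and cokernel follow from the Weyl character formula and Cramer's rule.
\end{abstract}

\maketitle

\section{Introduction}

For a space $X$, let
\[\Conf_n(X)=\{(p_1,\dots,p_n)\in X^n \mid p_a\neq p_b \text{ for } a\neq b\},
\qquad \Uconf_n(X)=\Conf_n(X)/\SG_n\]
be its ordered and unordered configuration spaces.
Our subject is the case of a compact Riemann surface $\Sigma_g$ of genus $g$.
The cohomology of $\Uconf_n(\Sigma_g)$ carries Deligne's weight filtration $W$, and the mapping class group acts on the associated graded through an algebraic representation of $\Sp(2g)$.
We take complex coefficients, which does not change the multiplicities.

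The Betti numbers of $\Uconf_n(\Sigma_g)$ were found by Drummond-Cole and Knudsen \cite{DCK}.
Pagaria \cite{Pag} refined their result by determining the weights and the symplectic action.
The passage to the associated graded is necessary: by Looijenga \cite{Loo}, the Torelli group acts non-trivially on $H^\bullet(\Uconf_3(\Sigma_g))$ when $g\geq 3$.
For surfaces with one boundary component, the Betti numbers are due to B\"odigheimer and Cohen \cite{BC} and the action of the mapping class group to Stavrou \cite{Sta}.

Let $R_g$ be the representation ring of $\Sp(2g)$ and let $\varpi_1,\dots,\varpi_g$ be the fundamental weights.
For $i\geq 0$ and $1\leq j\leq g$, we write $V_{i,j}$ for the irreducible representation of highest weight $i\varpi_1+\varpi_j$; its partition is the hook $(i+1,1^{j-1})$.
Put
\[Q_g=\sum_{i,j,n}[\gr^W_{i+2j}H^{i+j}(\Uconf_n(\Sigma_g))]\,t^is^ju^n\in R_g[[t,s,u]].\]
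The main theorem of \cite{Pag} states that, for $g>0$,
\begin{equation}\label{eq:main}
\begin{split}
(1-u)Q_g={}&(1+t^2su^3)(1+t^2u)+(1+t^2su^2)\,t^{2g}su^{2(g+1)}\\
&+(1+t^2su^2)(1+t^2su^3)\\
&\qquad\cdot\sum_{\substack{1\leq j\leq g\\ i\geq 0}}[V_{i,j}]\,t^{j+i}s^iu^{j+2i}\bigl(1+t^{2(g-j)}su^{2(g-j+1)}\bigr).
\end{split}
\end{equation}
We reprove it as Theorem~\ref{thm:main}.

The proof starts from the standard model, which we derive in Section~\ref{sec:model} from the theorem of Kri\v{z} and Totaro on ordered configurations.
This model contains the algebra of polynomial differential forms on a symplectic vector space.
Let $Z$ be the space of \emph{exact} forms and $\omega$ the symplectic form.
We make three observations.
\begin{enumerate}
\item If the generator that rotates one point around another is adjoined last, the cohomology is seen to consist, up to a few trivial representations, of copies of the kernel and the cokernel of $\omega\colon Z\to Z$ (Lemma~\ref{lem:cone}).
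\item In each degree, $\omega\colon Z\to Z$ is injective or surjective (Lemma~\ref{lem:rank}). Hence the character of $Z$ determines both the kernel and the cokernel.
\item The remaining identity of characters is an equality of two polynomials of degree $2g+2$, which can be checked at $2g+3$ points (Lemma~\ref{lem:series}).
\end{enumerate}
No tensor product has to be decomposed and no branching rule is needed.
Once the model is in place, we use only the Poincar\'e lemma, the hard Lefschetz theorem for an exterior algebra and the Weyl character formula.
No result of \cite{Pag} or \cite{DCK} is assumed; the ideas that we share with these papers are listed at the end.

\section{A model for \texorpdfstring{$H^\bullet(\Uconf_n)$}{H(Cn)}}\label{sec:model}

Let $H=H^\bullet(\Sigma_g)$ and $V=H^1(\Sigma_g)$.
Let $p\in H^2(\Sigma_g)$ be the class of a point and choose a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $V$, with $a_k\smile b_k=p$.
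The class of the diagonal is
\[\Delta=1\otimes p+p\otimes 1-\sum_{k=1}^g(a_k\otimes b_k-b_k\otimes a_k)\in H\otimes H.\]
We write $h^{(a)}$ and $\Delta^{(ab)}$ for the pullbacks of $h\in H$ and of $\Delta$ to $H^\bullet(\Sigma_g^n)$ along the indicated projections.

Let $E(n)$ be the graded-commutative algebra obtained from $H^\bullet(\Sigma_g^n)$ by adjoining odd generators $G_{ab}=G_{ba}$, for $1\leq a\neq b\leq n$, subject to
\[G_{ab}h^{(a)}=G_{ab}h^{(b)},\qquad G_{ab}G_{bc}+G_{bc}G_{ca}+G_{ca}G_{ab}=0.\]
Place $H^i(\Sigma_g^n)$ in bidegree $(i,0)$ and $G_{ab}$ in bidegree $(0,1)$.
Let $D$ be the differential that vanishes on $H^\bullet(\Sigma_g^n)$ and satisfies $DG_{ab}=\Delta^{(ab)}$.
This is the second page of the Leray spectral sequence of $\Conf_n(\Sigma_g)\subset\Sigma_g^n$.
We use the following theorem in the form given by Totaro.

\begin{theorem}[Kri\v{z} \cite{Kri}, Totaro \cite{Tot}]\label{thm:KT}
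There are isomorphisms
\[H^{i,j}(E(n),D)\simeq\gr^W_{i+2j}H^{i+j}(\Conf_n(\Sigma_g)),\]
equivariant for $\SG_n$ and for the mapping class group.
Moreover, multiplication gives a decomposition
\begin{equation}\label{eq:partitions}
E(n)=\bigoplus_{\pi}\bigotimes_{B\in\pi}T_B,\qquad T_B\simeq H^{|B|-1}(\Conf_{|B|}(\C))\otimes H,
\end{equation}
where $\pi$ runs over the set partitions of $\{1,\dots,n\}$.
Here $T_B$ is spanned by the products of a class $h^{(a)}$, $a\in B$, with the generators $G_{bc}$ along the edges of a tree with vertex set $B$.
The permutations of $B$ act on $T_B$ through the first factor.
\end{theorem}

\begin{definition}
Let $\overline V=\{\bar v\mid v\in V\}$ be a second copy of $V$.
Let $\Omega$ be the free graded-commutative algebra on the following generators, where a tridegree $(i,j,n)$ is recorded as the monomial $t^is^ju^n$:
\[\begin{array}{c|cccccc}
 & e & v\in V & p & \sigma & \bar v\in\overline V & \tau\\ \hline
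\text{degree} & u & tu & t^2u & su^2 & tsu^2 & t^2su^2\\
\text{parity} & \text{even} & \text{odd} & \text{even} & \text{odd} & \text{even} & \text{odd}
\end{array}\]
Put $\omega=\sum_k a_kb_k\in\Omega$.
The differential $D$ of $\Omega$ is the derivation with $De=Dv=Dp=0$ and
\[D\sigma=ep-\omega,\qquad D\bar v=pv,\qquad D\tau=p^2.\]
The group $\Sp(2g)=\Sp(V)$ acts on $V$ and $\overline V$ and fixes the other generators.
\end{definition}

For a trigraded representation $U$ with finite-dimensional pieces we set $P_U=\sum[U^{i,j,n}]\,t^is^ju^n$.
All the exact sequences below are homogeneous and $\Sp(2g)$-equivariant.

The algebra $\Omega$ is well known \cite{FTh,FTa,Knu}.
We include a derivation, in order to keep track of the weights and of the group action.

\begin{lemma}\label{lem:model}
We have $Q_g=P_{H(\Omega)}$.
\end{lemma}

\begin{proof}
In characteristic zero, the coinvariants of a finite group form an exact functor isomorphic to the invariants.
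By Theorem~\ref{thm:KT} it is therefore enough to identify $\Omega$ with $\bigoplus_n E(n)_{\SG_n}$.

The juxtaposition maps $E(n)\otimes E(m)\to E(n+m)$ make this sum a graded-commutative differential algebra. (The product is not the cup product.)
The stabilizer of a partition $\pi$ acts on its summand in \eqref{eq:partitions} by permutations inside the blocks and by exchanges, with Koszul signs, of blocks of equal size.
Hence the algebra is free on the coinvariants of the one-block summands, which are
\[H^{m-1}(\Uconf_m(\C))\otimes H,\qquad m\geq 1.\]
By Arnold \cite{Arn}, $H^k(\Uconf_m(\C))=0$ for $k\geq 2$.
So only $H$ (for $m=1$) and $G_{12}H$ (for $m=2$) remain.

Call $e,v,p$ the classes of $1,v,p\in E(1)$, and $\sigma,\bar v,\tau$ the classes of $\frac12G_{12}$, $\frac12G_{12}v^{(1)}$, $G_{12}p^{(1)}\in E(2)$.
The elements
\[\Delta,\qquad \Delta v^{(1)}=v\otimes p+p\otimes v,\qquad \Delta p^{(1)}=p\otimes p\]
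have classes $2(ep-\omega)$, $2pv$ and $p^2$, which gives the stated differential.
Finally, a mapping class acts on these generators through its action on $V$.
\end{proof}

\section{Representation theory of exact forms}\label{sec:forms}

In this section $g>0$.
Consider the subalgebra $K=\Lambda^\bullet V\otimes S^\bullet\overline V$ of $\Omega$, with the odd derivation $d$ given by $d\bar v=v$ and $dv=0$.
This is the polynomial de Rham complex in the variables $\bar a_k,\bar b_k$, and its $j$-forms are $K^j=\Lambda^jV\otimes S^\bullet\overline V$.

\begin{definition}
Let $Z=dK$ be the space of exact forms and $Z^j=Z\cap K^j$.
Since $d\omega=0$, the multiplication by $\omega$ commutes with $d$ and preserves $Z$.
We put $N=\ker(\omega\colon Z\to Z)$.
\end{definition}

The Poincar\'e lemma says that $\ker d=\C\oplus Z$.
Note also that $\omega=d(\sum_k\bar a_kb_k)$ lies in $Z$.

\begin{lemma}\label{lem:rank}
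The map $\omega\colon Z^j\to Z^{j+2}$ is injective for $j\leq g-1$ and surjective for $j\geq g$.
\end{lemma}

\begin{proof}
By the linear hard Lefschetz theorem \cite[Proposition 1.2.30]{Huy}, the map $\omega^{g-j}\colon\Lambda^jV\to\Lambda^{2g-j}V$ is bijective for $0\leq j\leq g$.
Thus $\omega\colon K^j\to K^{j+2}$ is injective for $j\leq g-1$ and surjective for $j\geq g-1$.
Injectivity passes to the subspace $Z^j$.
For $j\geq g$ we have
\[Z^{j+2}=dK^{j+1}=d(\omega K^{j-1})=\omega Z^j.\qedhere\]
\end{proof}

We identify $R_g$ with a subring of $\Z[z_1^{\pm1},\dots,z_g^{\pm1}]$ by taking characters, so that $[V]=\sum_k(z_k+z_k^{-1})$.
The next lemma is the symplectic version of a classical property of hook Schur polynomials.

\begin{lemma}\label{lem:cramer}
For $i\geq0$ and $z\in\{z_1^{\pm1},\dots,z_g^{\pm1}\}$, we have
\[\sum_{j=1}^g(-1)^{j-1}[V_{i,j}]\bigl(z^{g+1-j}-z^{-(g+1-j)}\bigr)=z^{g+1+i}-z^{-(g+1+i)}.\]
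\end{lemma}

\begin{proof}
Let $c_m$ be the column vector $(z_k^m-z_k^{-m})_{1\leq k\leq g}$.
By the Weyl character formula \cite[(24.18)]{FH}, the irreducible representation with partition $\lambda$ has character
$\det(c_{\lambda_1+g},c_{\lambda_2+g-1},\dots,c_{\lambda_g+1})/\det(c_g,\dots,c_1)$.
For $\lambda=(i+1,1^{j-1})$ this reads
\[[V_{i,j}]=\frac{\det(c_{g+1+i},c_g,\dots,\widehat{c_{g+1-j}},\dots,c_1)}{\det(c_g,\dots,c_1)}.\]
Cramer's rule now gives $c_{g+1+i}=\sum_j(-1)^{j-1}[V_{i,j}]\,c_{g+1-j}$.
This is the claim for $z=z_k$, and both sides of the claim change sign when $z$ is inverted.
\end{proof}

Let $x=tu$ and $y=tsu^2$ be the degrees of $V$ and of $\overline V$.
The series of a subquotient of $K$ is a series in $x$ and $y$, in which the exponent of $x$ is the form degree and so is at most $2g$.
In the rest of this section, sums over $i,j$ range over $i\geq0$ and $1\leq j\leq g$.

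\begin{lemma}\label{lem:series}
We have
\begin{align*}
P_{Z/\omega Z}&=x^2+(1+xy)\sum_{i,j}[V_{i,j}]\,x^jy^i,\\
P_N&=x^{2g}+(1+xy)\sum_{i,j}[V_{i,j}]\,x^{2g-j}y^i.
\end{align*}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:identity}
(1-x^2)P_Z=x^2-x^{2g+2}+(1+xy)\sum_{i,j}[V_{i,j}]\,(x^j-x^{2g+2-j})\,y^i.
\end{equation}
Both sides are polynomials in $x$ of degree at most $2g+2$ over the integral domain $\Z[z_1^{\pm1},\dots,z_g^{\pm1}][[y]]$.
Both vanish at $x=\pm1$, and at $x=0$ because $Z^0=0$.
So it suffices to compare them at the $2g$ further points $x=-z$, with $z\in\{z_1^{\pm1},\dots,z_g^{\pm1}\}$.

The isomorphism $d\colon K/(\C\oplus Z)\to Z$ gives
\[1+\Bigl(1+\frac yx\Bigr)P_Z=P_K=\prod_{k=1}^g\frac{(1+xz_k)(1+xz_k^{-1})}{(1-yz_k)(1-yz_k^{-1})}.\]
The product vanishes at $x=-z$, so there the left side of \eqref{eq:identity} equals $(z^2-1)/(1-y/z)$.
By Lemma~\ref{lem:cramer}, multiplied by $z^{g+1}$, the sum in \eqref{eq:identity} takes the value $\sum_{i\geq0}(z^{2g+2+i}-z^{-i})y^i$.
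Hence the right side equals
\[z^2-z^{2g+2}+(1-zy)\Bigl(\frac{z^{2g+2}}{1-zy}-\frac1{1-y/z}\Bigr)
=z^2-\frac{1-zy}{1-y/z}=\frac{z^2-1}{1-y/z},\]
and \eqref{eq:identity} is proved.

The exact sequence $0\to N\to Z\xrightarrow{\omega}Z\to Z/\omega Z\to0$ shows that
\[(1-x^2)P_Z=P_{Z/\omega Z}-x^2P_N.\]
By Lemma~\ref{lem:rank}, the exponents of $x$ are at most $g+1$ in $P_{Z/\omega Z}$ and at least $g+2$ in $x^2P_N$.
On the right side of \eqref{eq:identity}, the terms with a plus sign have exponents at most $g+1$ and the terms with a minus sign have exponents at least $g+2$.
So the former add up to $P_{Z/\omega Z}$ and the latter to $-x^2P_N$.
\end{proof}

\section{The cohomology of the configuration spaces}\label{sec:cohomology}

We leave aside the generators $e$ and $\sigma$ at first.
The others generate the differential subalgebra $\Omega_0=K[p]\oplus\tau K[p]$, and $D=p\,d$ on $K$.

\begin{lemma}\label{lem:M}
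The algebra $M=H(\Omega_0)$ decomposes as
\[M=\C\oplus M_+,\qquad M_+=\C p\oplus Z\oplus\tZ,\]
where $\tZ$ is a copy of $Z$, with the same actions of $\Sp(2g)$ and of $\omega$, whose degrees are multiplied by $t^2su^2$.
Moreover $pM_+=0$; in particular $p\omega=0$ in $M$.
\end{lemma}

\begin{proof}
The ideal $(\tau,p^2)$ of $\Omega_0$ is stable under $D$.
It is acyclic: if $\tau f+p^2f'$ is a cocycle, with $f,f'\in K[p]$, then the terms without $\tau$ in its differential give $f=-Df'$, and so $\tau f+p^2f'=D(\tau f')$.
Therefore $M$ is the cohomology of the quotient algebra $K\oplus pK$, in which $p^2=0$ and $D=p\,d$.
That is,
\[M=\ker d\oplus p\,(K/Z).\]
We have $\ker d=\C\oplus Z$ and $K/Z=\C\oplus K_+/Z$, where $K_+$ is the augmentation ideal.
Put $\tZ=p\,(K_+/Z)$.
The map $pf\mapsto df$ is an isomorphism $\tZ\to Z$ that commutes with $\omega$ and divides degrees by $t^2u\cdot y/x=t^2su^2$.
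Finally, $p$ kills $\C p\oplus\tZ$ because $p^2=0$, and it kills $Z$ because $p\,df=Df$.
\end{proof}

\begin{lemma}\label{lem:cone}
We have
\[(1-u)P_{H(\Omega)}=1+t^2u-t^2u^2+t^2su^3+(1+t^2su^2)\bigl(P_{Z/\omega Z}+su^2P_N\bigr).\]
\end{lemma}

\begin{proof}
Let $\mu=ep-\omega$, an element of degree $t^2u^2$.
We have $\Omega=\Omega_0[e]\oplus\sigma\Omega_0[e]$ and $D(\sigma f)=\mu f-\sigma Df$.
The long exact sequence of the subcomplex $\Omega_0[e]\subset\Omega$ thus gives
\[0\to\coker\mu\to H(\Omega)\to\sigma\ker\mu\to0,\]
where $\mu$ acts by multiplication on $H(\Omega_0[e])=M[e]=\C[e]\oplus M_+[e]$.

By Lemma~\ref{lem:M}, on $M_+[e]$ the operator $\mu$ is simply $-\omega$.
It kills $\C[e]p$ and preserves $Z[e]$ and $\tZ[e]$.
Consequently, for $f\in\C[e]$ and $m\in M_+[e]$, the component of $\mu(f+m)$ in $\C[e]p$ is $efp$, which vanishes only if $f=0$.
It follows that
\[\ker\mu=(\C p\oplus N\oplus\widetilde N)[e],\qquad
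\im\mu=(\C\mu\oplus\omega Z\oplus\omega\tZ)[e],\]
where $\widetilde N\subset\tZ$ is the copy of $N$.
Since $P_{\C[e]}=1/(1-u)$, we get
\begin{align*}
(1-u)P_{\ker\mu}&=t^2u+(1+t^2su^2)P_N,\\
(1-u)P_{\coker\mu}&=1+t^2u-t^2u^2+(1+t^2su^2)P_{Z/\omega Z}.
\end{align*}
Now use $P_{H(\Omega)}=P_{\coker\mu}+su^2P_{\ker\mu}$.
\end{proof}

\begin{theorem}[Pagaria]\label{thm:main}
For every $g>0$, the series $Q_g$ is given by eq.~\eqref{eq:main}.
\end{theorem}

\begin{proof}
With $x=tu$ and $y=tsu^2$, Lemma~\ref{lem:series} gives
\begin{multline*}
P_{Z/\omega Z}+su^2P_N=t^2u^2+t^{2g}su^{2(g+1)}\\
+(1+t^2su^3)\sum_{\substack{1\leq j\leq g\\ i\geq0}}[V_{i,j}]\,t^{j+i}s^iu^{j+2i}\bigl(1+t^{2(g-j)}su^{2(g-j+1)}\bigr).
\end{multline*}
Substitute this in Lemma~\ref{lem:cone}, whose left side is $(1-u)Q_g$ by Lemma~\ref{lem:model}.
The result is \eqref{eq:main}, because
\[1+t^2u-t^2u^2+t^2su^3+(1+t^2su^2)\,t^2u^2=(1+t^2su^3)(1+t^2u).\qedhere\]
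\end{proof}

\begin{remark}
The proofs of Lemmas~\ref{lem:model}, \ref{lem:M} and \ref{lem:cone} are also valid for $g=0$, where $Z=0$.
They give $Q_0=t^2u+(1+t^2su^3)/(1-u)$, in agreement with the known Betti numbers for the sphere \cite[Section 4]{DCK}.
\end{remark}

\subsection*{Comparison with \texorpdfstring{\cite{Pag} and \cite{DCK}}{earlier proofs}}

The only earlier proof of \eqref{eq:main} that we know is the one in \cite{Pag}; the paper \cite{DCK} computes dimensions only.
We have kept two ideas common to both: the removal of the acyclic ideal $(\tau,p^2)$, which appears in dual form in \cite[Lemma 5.1]{DCK}, and the central role of the commuting operators $d$ and $\omega$ on $K$.
The Poincar\'e lemma and the Lefschetz decomposition of $\Lambda^\bullet V$ are also used in \cite{Pag}, where formulas equivalent to those of Lemma~\ref{lem:series} are obtained.
Describing the cohomology by a kernel and a cokernel of $\omega$ goes back, for the once-punctured surface, to \cite{BC}.

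The argument is shorter in three places.
First, \cite{Pag} reaches its model through the cup product on the invariants of $E(n)$, as described in \cite{FTa}, and a comparison map for each $n$.
With coinvariants and juxtaposition, the free algebra appears directly.

Second, the term $ep$ of $D\sigma$ is eliminated in \cite{DCK} by a further deformation retraction, and in \cite{Pag} by proving that a filtration is strict.
In both papers the resulting complex must then be analysed.
Here $\sigma$ is adjoined last, when $p$ already acts as zero on $M_+$, and one long exact sequence does all of this work.
It also explains the factor $1+t^2su^2$ in \eqref{eq:main}, which counts the two copies of $Z$.

Third, \cite{Pag} decomposes $K$ by means of the Parthasarathy--Ranga Rao--Varadarajan theorem and a tableau branching rule from $\mathfrak{sl}(2g)$ to $\mathfrak{sp}(2g)$.
It then finds the $d$-cohomology of the kernel, the image and the cokernel of $\omega$ on $K$, and from these the series of three subquotients.
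Lemmas~\ref{lem:rank}--\ref{lem:series} replace these steps.

\begin{example}
As a check that includes the unstable range, take $g=3$.
The terms of \eqref{eq:main} of total degree $5$ in $t$ and $s$ are
\[(1+[V_{0,2}])\,t^4su^4+[V_{2,1}]\,t^3s^2u^5+([V_{1,3}]+[V_{0,2}])\,t^4su^5+[V_{0,2}]\,t^4su^6.\]
The representations $V_{0,2}$, $V_{2,1}$ and $V_{1,3}$ of $\Sp(6)$ have dimensions $14$, $56$ and $70$.
So $H^5(\Uconf_n(\Sigma_3))$ has dimension $15$ for $n=4$, dimension $155$ for $n=5$, and dimension $169$ for $n\geq6$.
The tables in \cite[Section 4]{DCK} give the same three values.
\end{example}

\begin{thebibliography}{DCK17}

\bibitem[Arn70]{Arn}
V.~I. Arnold, \emph{On some topological invariants of algebraic functions}, Trans. Moscow Math. Soc. \textbf{21} (1970), 30--52.

\bibitem[BC88]{BC}
C.-F. B\"odigheimer and F.~R. Cohen, \emph{Rational cohomology of configuration spaces of surfaces}, Algebraic topology and transformation groups, Lecture Notes in Math. 1361, Springer, 1988, 7--13.

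\bibitem[DCK17]{DCK}
G.~C. Drummond-Cole and B. Knudsen, \emph{Betti numbers of configuration spaces of surfaces}, J. London Math. Soc. (2) \textbf{96} (2017), 367--393; arXiv:1608.07490.

\bibitem[FH91]{FH}
W. Fulton and J. Harris, \emph{Representation theory: a first course}, Graduate Texts in Math. 129, Springer, 1991.

\bibitem[FT00]{FTh}
Y. F\'elix and J.-C. Thomas, \emph{Rational Betti numbers of configuration spaces}, Topology Appl. \textbf{102} (2000), 139--149.

\bibitem[FT05]{FTa}
Y. F\'elix and D. Tanr\'e, \emph{The cohomology algebra of unordered configuration spaces}, J. London Math. Soc. (2) \textbf{72} (2005), 525--544.

\bibitem[Huy05]{Huy}
D. Huybrechts, \emph{Complex geometry: an introduction}, Universitext, Springer, 2005.

\bibitem[Knu17]{Knu}
B. Knudsen, \emph{Betti numbers and stability for configuration spaces via factorization homology}, Algebr. Geom. Topol. \textbf{17} (2017), 3137--3187.

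\bibitem[Kri94]{Kri}
I. Kri\v{z}, \emph{On the rational homotopy type of configuration spaces}, Ann. of Math. (2) \textbf{139} (1994), 227--237.

\bibitem[Loo20]{Loo}
E. Looijenga, \emph{Torelli group action on the configuration space of a surface}, arXiv:2008.10556.

\bibitem[Pag19]{Pag}
R. Pagaria, \emph{Extra structure on the cohomology of configuration spaces of closed orientable surfaces}, arXiv preprint, first version May 2019.

\bibitem[Sta21]{Sta}
A. Stavrou, \emph{Cohomology of configuration spaces of surfaces as mapping class group representations}, arXiv:2107.08462.

\bibitem[Tot96]{Tot}
B. Totaro, \emph{Configuration spaces of algebraic varieties}, Topology \textbf{35} (1996), 1057--1067.

\end{thebibliography}

\end{document}
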